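\documentclass[3p]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TMO}{T^\circ\!M}
\newcommand{\TC}{T_{\C}M}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{frontmatter}
\title{Finsler metrizability of affine sprays on closed surfaces\\
of negative Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Every affine spray on a surface is locally projectively Finsler
metrizable, although a generic one is not Riemann metrizable. We
show that on a closed surface of negative Euler characteristic
this freedom disappears for a large class of Finsler functions:\
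if the geodesics are those of an affine connection, the function
is a Riemannian norm plus a closed 1-form. The class is defined by
a condition on the analytic continuation of the individual norms.
It contains the smooth $m$-th root metrics, the smooth
$(\alpha,\beta)$-metrics with meromorphic profile, and the
real-analytic metrics with algebraic norms and affine geodesics.
Nothing is assumed about curvature, conjugate points or dynamics.
The proof sweeps out the twistor space of the spray by
pseudoholomorphic curves.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The sprays of torsion-free affine connections, or affine sprays,
are the first test case for the Finsler metrizability problem. If
the geodesics are to be reproduced with their parametrization, the
answer is given by a theorem of Szab\'{o} \cite{Szabo}:\ a
connection which comes from a Finsler function also comes from a
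Riemannian metric. The projective problem asks only that the paths
be reproduced. A Finsler function whose geodesic class contains an
affine spray is called a Douglas metric \cite{BaMa}. The obvious
examples are
\begin{equation}\label{randers}
F=\sqrt{g}+\beta,\qquad g\mbox{ Riemannian},\quad d\beta=0,
\end{equation}
and one would like to know when there are others.

On a surface there are locally very many others. Crampin, Mestdag
and Saunders \cite{CMS} express projective metrizability in terms
of a symplectic form on path space, and they point out that in
dimension two any area form satisfies their conditions. For
reversible paths each such form does give a Finsler function
\cite{APB,mult}. So every affine spray on a surface has local
Douglas metrics, depending on a function of two variables, whereas
a generic one has no Riemannian metric \cite{BDE}. The
metrizability problem for these sprays is therefore entirely
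global.

We shall show that negative Euler characteristic restores
Szab\'{o}'s conclusion, in a strong form. On a closed surface $M$
with $\chi(M)<0$, a Douglas metric must be of the form
(\ref{randers}) if it is of any of the following kinds:
\begin{enumerate}
\item an $m$-th root metric with smooth coefficients, for any $m$;
\item a smooth $(\alpha,\beta)$-metric $\alpha\phi(\beta/\alpha)$,
with $\phi$ meromorphic on $\C$;
\item a real-analytic metric whose norms are algebraic, of any
degree, over some open subset of $M$.
\end{enumerate}
All three are consequences of one result, Theorem~\ref{main}. It
requires that the norms be analytic, and that the branches of the
Hessian of their reversible part, continued to complex directions,
be proportional to one another. The continuation may have
essential singularities or natural boundaries.

Douglas surfaces have mostly been studied locally. Yang
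\cite{Yang} describes the two-dimensional Douglas
$(\alpha,\beta)$-metrics, which include families not of the form
(\ref{randers}); and there are rigidity theorems under additional
local hypotheses \cite{BaLa,MaSa}. On closed surfaces with
$\chi<0$, Lang \cite{Lang} proved that a real-analytic Finsler
function is determined by its geodesics up to a constant factor
and a closed 1-form. That is a uniqueness theorem, and leaves open
which sprays admit a Finsler function at all. The same is true of
the theorems of Kozlov \cite{Kozlov}, Kolokol'tsov \cite{Kol} and
Bialy \cite{Bialy} on first integrals, which start from a given
metric. Dairbekov and Paternain \cite{DP} exclude smooth invariant
volumes for non-metric Weyl connections, under the assumption that
the flow is Anosov. The closest precursor of our argument is
Mettler's proof \cite{Met2} that a projective class on such a
surface contains at most one Weyl connection.

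Our method is complex-analytic. The Hessian of $F$ determines a
holomorphic section of a line bundle near the boundary of the
twistor space of the spray, and $F$ has the form (\ref{randers})
as soon as this section extends to the interior. We know of no
convexity of the boundary that would give the extension. Instead
we close up the twistor space to an almost complex ruled surface,
and continue the section along a family of pseudoholomorphic
curves. The use of such curves for analytic continuation is due to
Ivashkovich and Shevchishin \cite{IS}. Here the sign of $\chi(M)$
makes the family so large that it must degenerate, and the
degeneration first produces a Weyl connection and then the metric.

The theorem fails on the torus and the sphere, and it fails for
norms which are merely smooth. We have not been able to remove the
condition on the branches, so the case of arbitrary analytic norms
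remains open.

In Section~2 we reduce the problem to one about first integrals,
and in Section~3 we recall the twistor space. In Section~4 we
define the singular set of a first integral. Section~5 introduces
the pseudoholomorphic curves, and Section~6 shows that they cannot
reach the singular set. The main theorem is proved in Section~7,
and applied to algebraic norms in Section~8. The last section
contains examples.

\section{Affine sprays and first integrals}

We follow the terminology of \cite{CMS}. Thus $\TMO$ is the slit
tangent bundle, and a Finsler function is smooth on $\TMO$,
positive, positively homogeneous and strongly convex. Throughout,
$M$ is a connected surface. Until Section~\ref{rigid} it is
oriented, and $\eps$ is a positive area form on it. A function $u$
on $\TMO$ is {\em even} if $u(x,-y)=u(x,y)$; its restriction to
the fibre over $x$ is written $u_x$.

An {\em affine spray} is one of the form
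\[
\Gamma=y^i\frac{\partial}{\partial x^i}
-\Gamma^i_{jk}(x)y^jy^k\frac{\partial}{\partial y^i},
\qquad \Gamma^i_{jk}=\Gamma^i_{kj}.
\]
Its projective class contains exactly one affine spray for which
$\eps$ is parallel. In this section $\Gamma$ denotes that spray.

The Hessian of a Finsler function annihilates $y$, so
\[
h_{ij}=\frac{\partial^2F}{\partial y^i\partial y^j}
=\rho\,(\eps_{ik}y^k)(\eps_{jl}y^l)
\]
for a positive function $\rho$, homogeneous of degree $-3$. We
call $\rho$ the {\em Hessian density} of $F$. The next proposition
is a form of the known two-dimensional theory \cite{APB,mult}; we
include the short proof.

\begin{prop}\label{integral}
(1) If $\Gamma$ is a geodesic spray of $F$ then $\Gamma(\rho)=0$.\\
(2) The formula $\sigma=\rho^{-2/3}$ gives a bijection between the
even Finsler functions with geodesic spray $\Gamma$ and the
positive even smooth functions $\sigma$, homogeneous of degree 2,
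such that $\Gamma(\sigma)=0$.\\
(3) Under this bijection $F$ is Riemannian if and only if $\sigma$
is quadratic in $y$.
\end{prop}

\begin{proof}
The spray is geodesic for $F$ if and only if the Euler-Lagrange
expressions
$\cE_i=\Gamma(\partial F/\partial y^i)-\partial F/\partial x^i$
vanish. Differentiation gives
\[
\frac{\partial\cE_i}{\partial y^j}+\frac{\partial\cE_j}{\partial y^i}
=2(\nabla h)_{ij}=2\Gamma(\rho)(\eps_{ik}y^k)(\eps_{jl}y^l),
\]
where $\nabla$ is the dynamical covariant derivative, and we have
used the fact that $\eps$ is parallel. This proves (1).

Let $\sigma$ be as in (2). On the unit circle of a basis of $T_xM$
of unit area, the relation between $F$ and $\rho$ is $F''+F=\rho$.
Its unique solution of period $\pi$ is
\[
F(\theta)=\frac12\int_0^\pi\rho(\theta-t)\sin t\,dt,
\]
which is positive. So there is a unique even Finsler function with
Hessian density $\sigma^{-3/2}$. For this function the displayed
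symmetrized derivative of $\cE_i$ vanishes, whence $\cE_i$ is
affine in $y$. It is also even and homogeneous of degree 1, so it
is zero.

Finally, the Hessian density of $\sqrt g$ is
$(\det g)\,g(y,y)^{-3/2}$, the determinant being taken relative to
$\eps$. So $\sigma$ is quadratic if $F$ is Riemannian. If $\sigma$
is quadratic then $g=\sigma/(\det\sigma)^2$ has Hessian density
$\sigma^{-3/2}$, and $F=\sqrt g$ by uniqueness.
\end{proof}

We need two definitions. A function on $\TMO$ is {\em
fibre-analytic} if it extends to a smooth function, holomorphic on
the fibres, on a neighbourhood of $\TMO$ in the complexified
tangent bundle $\TC$. Real-analytic functions are fibre-analytic,
and so is the norm of any smooth Riemannian metric.

A real-analytic function $f$ on $\R$ has {\em scalar monodromy} if
any two germs at the same point of the upper half-plane, obtained
from $f$ by analytic continuation along paths in that half-plane,
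are constant multiples of each other. This is so if the complete
continuation of $f$ is single-valued. It is also so if $f'/f$
extends meromorphically to the half-plane with a discrete set
removed. An even, homogeneous, analytic function $u$ on
$T_xM\setminus\{0\}$ has scalar monodromy if
$\zeta\mapsto u(1,\zeta)$ does; the choice of basis is immaterial.
The property passes from a positive function to its non-zero real
powers, because paths can be moved off zeros. It passes from $f$
to $f''$, because a continuation of $f''$ integrates to one of
$f$.

\section{Some results on the twistor space}

From here until Section~\ref{rigid}, $M$ is closed and of genus
$p\geq3$, and $\Gamma$ is any affine spray on it. We recall a
construction from \cite{DV,OR}; see also \cite{LM,Met1}.

Let $\pi:X=\mathrm{P}(\TC)\to M$ be the bundle of complex
directions. Its fibres $X_x$ are Riemann spheres. Choose an
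auxiliary Riemannian metric $q$, so that
$\TC=T^{0,1}\oplus T^{1,0}$. The two summands define disjoint
sections $S_0$ and $S_\infty$ of $X$. Every complex direction
other than $T^{1,0}$ is the graph of an element
\[
\mu\in\mathrm{Hom}(T^{0,1},T^{1,0})\cong(T^{1,0})^{2}.
\]
The real directions are those with $|\mu|=1$. We orient $X$ by
base and fibre. Then
\begin{equation}\label{numbers}
S_0\cdot S_0=4-4p,\qquad S_\infty\cdot S_\infty=4p-4,\qquad
S_0\cdot S_\infty=0.
\end{equation}

The {\em twistor space} is the disc bundle $Z=\{|\mu|<1\}$. In
oriented coordinates on $M$ its fibre $Z_x$ consists of the
directions $[1:\zeta]$ with $\mathop{\mathrm{Im}}\zeta>0$. For
$u=(y^1)^2f(x,y^2/y^1)$ we have $\Gamma(u)=(y^1)^3(Df+Bf)$, where
\begin{equation}\label{D}
D=\frac{\partial}{\partial x^1}+\zeta\frac{\partial}{\partial x^2}
+A\frac{\partial}{\partial\zeta},\qquad
A=\zeta G^1-G^2,\qquad B=-2G^1,
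\end{equation}
and $G^i=\Gamma^i_{11}+2\Gamma^i_{12}\zeta+\Gamma^i_{22}\zeta^2$.
The vector fields $D$ and $\partial/\partial\bar\zeta$ commute. On
$Z$ they and their conjugates are independent, so they span the
$(0,1)$ bundle of a complex structure. It does not depend on the
coordinates, since $D$ is the projectivization of the complexified
spray. The fibres $Z_x$ are holomorphic curves, and at each point
the complex structure induced on the tangent space to $M$ is
positively oriented.

Let $\cL$ be the line bundle whose fibre at a complex direction
consists of the quadratic functions on that line. The commuting
operators $\partial/\partial\bar\zeta$ and $D+B$ make $\cL$ a
holomorphic line bundle over $Z$.

Every section of $Z$ is homotopic to $S_0$. By (\ref{numbers}),
two sections have negative intersection number, so {\em at most
one section of $Z$ is a holomorphic curve} (compare \cite{Met2};
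such sections correspond to Weyl connections \cite{Met1}). We
denote this curve by $E$, and put $E=\emptyset$ if there is none.

\begin{lem}\label{stein}
Let $Z'\subset Z$ be an open set containing $E$, and let $H$ be a
closed analytic curve in $Z'$ with no compact irreducible
component other than, possibly, $E$. Then $H$ has a neighbourhood
$N\subset Z'$ on which every holomorphic vector bundle is
generated by its global sections at each point of $N\setminus E$.

Moreover, a holomorphic section of $\cL$ over $Z\setminus E$ is
meromorphic on $Z$.
\end{lem}

\begin{proof}
A compact smooth curve of negative self-intersection can be
contracted to a point of a normal surface \cite{Grauert}. Let
$\kappa:Z'\to Y$ be the contraction of $E$, or the identity if
$E$ is empty. The analytic set $\kappa(H)$ has dimension at most
one and contains no compact curve, so it is Stein. A Stein
subvariety of a complex space has a Stein neighbourhood
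\cite{Siu}; let $N$ be the preimage of such a neighbourhood. The
direct image under $\kappa$ of a vector bundle on $N$ is coherent,
and the first assertion follows from Cartan's Theorem~A.

For the second, take $H=E$, and let $a$ be a non-zero holomorphic
section of $\cL^{-1}$ on a connected neighbourhood of $E$. If $s$
is the given section then $as$ is a holomorphic function on a
punctured neighbourhood of a normal surface point. It extends
across that point, so $s$ is meromorphic.
\end{proof}

\section{Continuation along the fibres}

In this section and the next two, $\sigma$ is a positive, even,
fibre-analytic function, homogeneous of degree 2, with
$\Gamma(\sigma)=0$. We assume that $\sigma_x$ has scalar monodromy
for a dense set of points $x$.

Since $\sigma$ is even, $\sigma/q$ is a positive function on the
circle bundle $\{|\mu|=1\}$. It extends to a neighbourhood of this
bundle, holomorphically on the fibres. The equation
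$\Gamma(\sigma)=0$ persists, by the identity theorem on each
fibre. So for some $r<1$, $\sigma$ is a nowhere-zero holomorphic
section of $\cL$ on the collar
\[
U=\{r<|\mu|<1\}.
\]
We take $r$ so close to 1 that $E\subset\{|\mu|<r\}$.

The quadratic form $q_x$ has one simple zero in $Z_x$, and
$\sigma_x/q_x$ is positive on the boundary circle. The argument
principle therefore gives the following fact.

\begin{lem}\label{argument}
If $\sigma_x$ extends meromorphically to $Z_x$, then the number of
its zeros there exceeds the number of its poles by one.
\end{lem}

Let $z\in Z_x$. A germ at $z$ of a holomorphic section of $\cL$
over $Z$ will be called {\em accessible} if it is obtained from a
non-zero constant multiple of $\sigma$ by analytic continuation,
through nowhere-zero germs, along a path which starts in $U$ and
lies in the fibre $Z_x$. Note that the germs are germs in two
complex variables, though the path is confined to a fibre. Let $W$
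be the set of points which carry an accessible germ, and let
$K=Z\setminus W$ be the {\em singular set}.

\begin{lem}\label{access}
(1) The set $W$ is open and contains $U$. Near each point of $W$
there is a nowhere-zero holomorphic section of $\cL$ whose
non-zero constant multiples give exactly the accessible germs.\\
(2) The set $K$ is compact and meets every fibre.
\end{lem}

\begin{proof}
A continuation along a path is given by finitely many sections on
overlapping open sets. The same sections give a continuation along
nearby paths in nearby fibres. So a representative of an
accessible germ has accessible germs at all nearby points, and $W$
is open. It clearly contains $U$.

Let $s$ and $s'$ represent accessible germs at one point. By the
assumption of scalar monodromy, $u=s/s'$ is locally constant on a
dense set of nearby fibres. So $\partial u/\partial\zeta=0$, and
$u$ is locally a function of $x$ alone. The equation $Du=0$ now
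reads $\partial u/\partial x^1+\zeta\,\partial u/\partial x^2=0$
for an open set of values of $\zeta$. Hence $u$ is constant, which
proves (1).

The set $K$ is closed and lies in $\{|\mu|\leq r\}$, so it is
compact. By (1) the accessible germs form a locally constant sheaf
over $W$. If $W$ contained a whole disc $Z_x$, then $\sigma_x$
would extend to it with neither zeros nor poles, contrary to
Lemma~\ref{argument}.
\end{proof}

This lemma is the only place where scalar monodromy is used. Our
aim is to show that $K\subset E$.

\section{Pseudoholomorphic sections}

Fix $r<r_1<r_2<1$. At a point of $X$, consider the complex
structures on the tangent space which restrict to the standard one
on the vertical subspace and induce the positive orientation on
the quotient. They form a contractible manifold, namely an affine
bundle over a disc. The twistor complex structure is of this kind.
So is the complex structure of $X$ as a ruled surface over the
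Riemann surface $(M,q)$. We may therefore choose a smooth almost
complex structure $J$ on $X$, everywhere of this kind, which is
the twistor structure on $\{|\mu|\leq r_2\}$ and the ruled
structure near $S_\infty$. The fibres $X_x$ and the section
$S_\infty$ are $J$-holomorphic.

Let $\eta$ be a closed 2-form on $X$ which is positive on the
fibres. We have $\pi^*\eps(v,Jv)\geq0$, with equality only for
vertical $v$. By compactness, the closed form $\eta+c\,\pi^*\eps$
tames $J$ for large $c$; this is Thurston's construction
\cite{Thurston}. We may thus use Gromov's compactness theorem and
positivity of intersections for $J$-holomorphic curves
\cite{Gromov,Wendl}.

We identify a section of $\pi$ with its image. Give the space of
sections which are $J$-holomorphic curves the $C^\infty$ topology,
and let $\cM$ be the connected component of $S_\infty$.

\begin{lem}\label{submersion}
The space $\cM$ is a smooth manifold, and for $x\neq x'$ the map
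$C\mapsto(C(x),C(x'))$ is a submersion $\cM\to X_x\times X_{x'}$.
\end{lem}

\begin{proof}
This is an instance of automatic transversality \cite{Gromov,HLS}.
The linearized equation at $C$ is a real-linear Cauchy-Riemann
operator on the normal bundle, which has degree $4p-4$. We have to
show that this operator, together with evaluation at the two
points, is surjective. A non-zero element of the cokernel would be
a non-zero solution of the adjoint equation with at most simple
poles at the two points. The adjoint equation is of Cauchy-Riemann
type on a line bundle of degree $(2p-2)-(4p-4)=2-2p$. By the
similarity principle the zeros of such a solution are isolated and
of positive index, so $2-2p\geq-2$. This is false for $p\geq3$.
\end{proof}

\begin{lem}\label{limits}
Every sequence in $\cM$ has a subsequence which converges, in the
Hausdorff sense, to a set $G$ of one of two kinds:
\begin{enumerate}
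\item an element of $\cM$, in which case the convergence is
smooth;
\item the union of one $J$-holomorphic section and a finite
non-zero number of fibres.
\end{enumerate}
With suitable positive multiplicities on the fibres, $G$ is
homologous to $S_\infty$.
\end{lem}

\begin{proof}
A subsequence converges to a stable curve of arithmetic genus $p$
in the class of $S_\infty$. By positivity of intersections, a
non-constant component which does not map to a fibre has positive
intersection number with the fibres. The total intersection number
is 1. So there is exactly one such component, and it meets each
fibre once and transversally; that is, it is a section. This
component has genus $p$, so all the others are spheres, attached
to it in trees. If none of them maps onto a fibre then they are
all constant, and by stability there are none. In that case the
convergence is smooth.
\end{proof}

We call the sets $G$ {\em limit curves}, and those of the second
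kind {\em broken}.

\begin{lem}\label{break}
There is a broken limit curve.
\end{lem}

\begin{proof}
Suppose not, so that $\cM$ is compact. Fix $x\in M$. The set
$\cM_x=\{C\in\cM:C(x)=S_\infty(x)\}$ is compact and non-empty. For
$x'\neq x$ the map $C\mapsto C(x')$ is open on $\cM_x$, by
Lemma~\ref{submersion}, so its image is the whole sphere $X_{x'}$.
But a compact family of sections is equicontinuous, so when $x'$
is close to $x$ this image lies close to $S_\infty$. This is a
contradiction.
\end{proof}

\section{A continuity principle}

The proof of the next result adapts the classical argument of
Cartan and Thullen. We apply it to logarithmic derivatives, which
are single-valued on $W$. For a general continuity principle
allowing nodal limits see \cite{IS}.

\begin{prop}\label{continuity}
Let $C_k\in\cM$ be disjoint from $K$ and converge to a limit curve
$G$. Then $G\cap K\subset E$.
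\end{prop}

\begin{proof}
In $Z'=\{|\mu|<r_2\}$ the set $G\cap Z'$ is an analytic curve. A
compact irreducible component of it would be a holomorphic section
of $Z$, and so would be $E$. Let $N$ be a neighbourhood of
$G\cap Z'$ as in Lemma~\ref{stein}. We first prove the following
claim.

\medskip\noindent
{\em Each $z\in G\setminus E$ with $|\mu(z)|\leq r$ has a
neighbourhood $O$ such that, for all large $k$, every accessible
germ at a point of $C_k\cap O$ extends to a nowhere-zero
holomorphic section over $O$.}
\medskip

Choose holomorphic vector fields $v_1,v_2$ on $N$ which are
independent at $z$. Choose holomorphic sections $a$ of $\cL^{-1}$
and $b$ of $\cL$ over $N$ which do not vanish at $z$. For a local
section $s$ with accessible germs, put
\[
u_j=\frac{b}{s}\,v_j(as),\qquad j=1,2.
\]
These expressions are unchanged when $s$ is multiplied by a
constant. By Lemma~\ref{access} they define holomorphic functions
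on $N\cap W$.

Let $Q\subset N\cap U$ be a compact neighbourhood of
$G\cap\{|\mu|=r_1\}$. For $t\in\C^2$ write $v_t=t_1v_1+t_2v_2$.
Cauchy's inequalities along the complex flow of $v_t$ give
constants $c,R>0$ such that
\begin{equation}\label{cauchy}
|v_t^mu_j|\leq c\,m!\,(|t|/R)^m\qquad(m\geq0)
\end{equation}
on $Q$. For large $k$ the compact set
$C_k'=C_k\cap\{|\mu|\leq r_1\}$ lies in $N\cap W$, and
$C_k\cap\{|\mu|=r_1\}$ lies in $Q$. The curve $C_k$ is connected,
and by (\ref{numbers}) it is not contained in $Z$. So every
component of $C_k\cap\{|\mu|<r_1\}$ is a holomorphic curve with
non-empty boundary in $Q$. By the maximum principle,
(\ref{cauchy}) holds on all of $C_k'$.

For $w\in C_k'$, the expansion of $t\mapsto u_j(\exp(v_t)w)$ in
homogeneous polynomials is $\sum_m(v_t^mu_j)(w)/m!$. It converges
for $|t|<R$. Fix a small $\delta<R$. There is a coordinate ball
$O\subset\{|\mu|<r_1\}$ about $z$ such that, for every $w\in O$,
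the map $t\mapsto\exp(v_t)w$ is a biholomorphism of
$\{|t|<\delta\}$ onto a set containing $O$. We take $O$ so small
that $a$ and $b$ are non-zero, and $v_1,v_2$ are independent, on
it. Then the germs of $u_1,u_2$ at any $w\in C_k\cap O$ extend
holomorphically to $O$. Since $u_j=ab\,v_j(\log(as))$, the closed
1-form $d\log(as)$ extends to $O$ too. On integrating it we obtain
a nowhere-zero extension of $s$. This proves the claim. After
shrinking $O$ we may also assume that its intersection with the
fibre through $z$ is connected.

Now let $z\in G\setminus E$, with $|\mu(z)|\leq r$ and $x=\pi(z)$.
We must show that $z\in W$.

Suppose first that $X_x\not\subset G$. Then $G\cap X_x=\{z\}$, so
$C_k(x)\to z$. By the claim, an accessible germ at $C_k(x)$ can be
continued to $z$ within $O\cap Z_x$. So $z\in W$.

Suppose next that $X_x\subset G$. The set $W\cap(Z_x\setminus E)$
is non-empty and open in the connected set $Z_x\setminus E$. It is
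enough to show that it is also closed, so we may assume that $z$
lies in its closure. Choose $z'\in W\cap Z_x\cap O$, and a section
$s$ with accessible germs on a connected neighbourhood
$O'\subset O$ of $z'$. As $z'\in G$, the curve $C_k$ meets $O'$
for large $k$. By the claim $s$ extends to $O$ without zeros, and
again $z\in W$.
\end{proof}

\begin{cor}\label{miss}
Every $C\in\cM$ is disjoint from $K\cup E$, and every limit curve
$G$ satisfies $G\cap K\subset E$.
\end{cor}

\begin{proof}
If $E$ is non-empty then by (\ref{numbers}) we have $C\neq E$ and
$C\cdot E=0$. So $C\cap E=\emptyset$, by positivity of
intersections. The curves in $\cM$ which miss $K$ form an open
set, because $K$ is compact, and $S_\infty$ is one of them. By
Proposition~\ref{continuity} they also form a closed set. So they
make up all of $\cM$, and the proposition applies to every limit
curve.
\end{proof}

\begin{prop}\label{KE}
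The curve $E$ is non-empty, and $K\subset E$.
\end{prop}

\begin{proof}
By Lemma~\ref{break} some limit curve contains a fibre. This fibre
meets $K$, by Lemma~\ref{access}, and so $E\neq\emptyset$ by
Corollary~\ref{miss}.

Every broken limit curve contains $E$. For otherwise each of its
components would meet $E$ non-negatively, and each fibre
positively, whereas the total intersection number is zero. So
every broken limit curve is the union of $E$ and some fibres.

Fix $x\in M$. If $X_x$ is contained in a limit curve then
$K\cap X_x\subset E$, by Corollary~\ref{miss}. Suppose that it is
not, and put $\Omega_x=\{C(x):C\in\cM\}$. By
Lemma~\ref{submersion} and Corollary~\ref{miss}, this is a
non-empty open subset of $X_x\setminus E$ which misses $K$. A
point in its closure lies on a limit curve. It therefore belongs
to $\Omega_x$ if that curve is unbroken, and to $E$ if it is
broken. So $\Omega_x$ is also closed in the connected set
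$X_x\setminus E$, and is equal to it. Again $K\cap X_x\subset E$.
\end{proof}

\section{The rigidity theorem}\label{rigid}

We now drop the assumptions on orientability and genus.

\begin{thm}\label{quadratic}
Let $\Gamma$ be a smooth affine spray on a closed connected
surface $M$ with $\chi(M)<0$. Let $\sigma$ be a positive, even,
fibre-analytic first integral of $\Gamma$, homogeneous of degree
2. If $\sigma_x$ has scalar monodromy for a dense set of points
$x$, then $\sigma$ is quadratic in $y$.
\end{thm}

\begin{proof}
We may pass to a finite cover which is oriented and of genus at
least 3. By Proposition~\ref{KE} and Lemma~\ref{access}, the
accessible germs form a locally constant sheaf over
$Z\setminus E$. It has the section $\sigma$ over $U$, and the
inclusion $U\to Z\setminus E$ is a homotopy equivalence. So
$\sigma$ extends to a nowhere-zero holomorphic section of $\cL$
over $Z\setminus E$. By Lemma~\ref{stein} it is meromorphic on
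$Z$, with divisor $mE$ for some integer $m$. The curve $E$ is
transverse to the fibres, so $m=1$ by Lemma~\ref{argument}.

Thus $\sigma_x$ is holomorphic on $Z_x$ and real on the boundary
circle. By reflection it extends to a holomorphic section of
$\cL|_{X_x}=\mathcal{O}(2)$ over the whole sphere. Such a section
is a quadratic form.
\end{proof}

In particular, a positive-definite homogeneous polynomial first
integral of any affine spray on such a surface is a power of a
quadratic one.

For a Finsler function $F$ we write
$F^+(x,y)=\frac12(F(x,y)+F(x,-y))$ for its reversible part, and
$\rho^+$ for the Hessian density of $F^+$.

\begin{thm}\label{main}
Let $F$ be a fibre-analytic Finsler function on a closed connected
surface $M$ with $\chi(M)<0$, such that $\rho^+_x$ has scalar
monodromy for a dense set of points $x$. Then the geodesic class
of $F$ contains an affine spray if and only if
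\[
F=\sqrt g+\beta
\]
for a Riemannian metric $g$ and a closed 1-form $\beta$. In that
case the affine spray is projectively equivalent to the
Levi-Civita spray of $g$.
\end{thm}

\begin{proof}
Adding a closed 1-form does not change the geodesics, so the
condition is sufficient. For the converse we may pass to an
oriented cover, since $\sqrt g$ and $\beta$ are determined by $F$
as its even and odd parts. Let $\Gamma$ be the affine spray of the
class for which $\eps$ is parallel.

Affine sprays are reversible, and the Euler-Lagrange expressions
are linear in $F$. So $\Gamma$ is a geodesic spray of $F^+$. By
Proposition~\ref{integral}, $\sigma=(\rho^+)^{-2/3}$ is a first
integral, and it satisfies the hypotheses of
Theorem~\ref{quadratic}. It is therefore quadratic, and
$F^+=\sqrt g$ for a Riemannian metric $g$ with the same paths as
$\Gamma$.

By Proposition~\ref{integral} again, $\rho/\rho^+$ is a first
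integral. It is homogeneous of degree zero, so it is a first
integral of the geodesic flow of $g$. Bialy \cite{Bialy} has
proved that on a closed orientable Riemannian surface of genus at
least two, a smooth first integral on the unit circle bundle which
is real-analytic on the fibres is constant. Since $\rho^+$ is the
even part of $\rho$, the constant is 1. So $F-F^+$ has zero
Hessian, and is a 1-form $\beta$. Its Euler-Lagrange expressions
vanish, which means that $d\beta=0$.
\end{proof}

\begin{cor}
Let $F$ be a Douglas metric on a closed connected surface with
$\chi<0$.
\begin{enumerate}
\item If $F^m$ is a homogeneous polynomial in $y$ with smooth
coefficients, then $F$ is Riemannian.
\item If $F=\alpha\phi(\beta/\alpha)$, where $\alpha$ is a smooth
Riemannian norm, $\beta$ is a smooth 1-form and $\phi$ is
meromorphic on $\C$, then $F$ is the sum of a Riemannian norm and
a closed 1-form.
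\end{enumerate}
\end{cor}

\begin{proof}
In both cases $F$ is fibre-analytic. The function
$\rho^+(x;1,\zeta)$ is a constant multiple of the second
derivative of $F^+(x;1,\zeta)$, so it is enough to check that
$F^+$ has scalar monodromy. In the first case $F^+=F$, and its
logarithmic derivative is rational. In the second,
$F^+=\alpha\,\psi(\beta^2/\alpha^2)$ with $\psi$ meromorphic on
$\C$. Its logarithmic derivative is meromorphic away from the
zeros of $\alpha^2$.
\end{proof}

\section{Algebraic norms}

An algebraic function need not have scalar monodromy. We show that
for the Hessian density of a real-analytic Douglas metric the
dynamics forces it. We shall need the following version of
Kozlov's theorem \cite{Kozlov}, obtained by the usual horseshoe
argument. A real function is called meromorphic here if it is
locally a quotient of real-analytic functions.

\begin{lem}\label{kozlov}
For a real-analytic Finsler function on a closed connected surface
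with $\chi<0$, every meromorphic first integral on the unit circle
bundle is constant.
\end{lem}

\begin{proof}
The geodesic flow has positive topological entropy; a proof in the
Finsler case is given in \cite{Lang}. A smooth non-singular flow
of positive entropy on a closed 3-manifold has a horseshoe
\cite{Katok,LY}. So some small analytic transversal disc contains
a Cantor set $\Lambda$, with local product structure, in which
hyperbolic periodic points are dense. Each point of $\Lambda$ is a
limit of points of $\Lambda$ along two transverse directions. It
follows that if a smooth function vanishes on a relatively open
subset of $\Lambda$, then so does its differential, and by
induction so do all its derivatives. An analytic function with
this property is therefore zero, provided the subset is non-empty.

Let $I$ be the integral. By what we have just seen its denominator
does not vanish on all of $\Lambda$, so $I$ is analytic near some
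point of $\Lambda$. At each nearby hyperbolic periodic point, $dI$
is invariant under the linearized return map, and so is zero.
Hence $dI$ vanishes on a non-empty relatively open subset of
$\Lambda$, and so identically.
\end{proof}

\begin{thm}\label{algebraic}
Let $F$ be a real-analytic Douglas metric on a closed connected
surface $M$ with $\chi(M)<0$. Suppose that $F_x$ is an algebraic
function of $y$ for every $x$ in some non-empty open set. Then
$F=\sqrt g+\beta$ with $g$ Riemannian and $\beta$ closed.
\end{thm}

\begin{proof}
We may take $M$ to be oriented and $\eps$ to be analytic. The
affine spray $\Gamma$ of Section~2 is the unique spray of the
class which preserves the volume form induced by $\eps$ on $\TMO$,
so it is analytic. So is $\sigma=(\rho^+)^{-2/3}$. In a connected
chart put $f(x,\zeta)=\sigma(x;1,\zeta)$. This is algebraic in
$\zeta$ wherever $F_x$ is algebraic.

For integers $d,n$, consider the Gram matrix in $L^2[0,1]$ of the
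functions $\zeta^if^j$, $0\leq i\leq d$, $0\leq j\leq n$. Its
entries are analytic in $x$, and it is singular exactly when these
functions are linearly dependent. By Baire's theorem, its
determinant vanishes identically in some chart for some $d$ and
$n$. Take the least $n$ for which this happens. By Baire's theorem
on overlaps, and connectedness, it happens with the same $n$ in
every connected chart.

Let $\cK$ be the field of fractions of the analytic functions of
$x$ on such a chart. A vector in the kernel of the Gram matrix
over $\cK$ gives a polynomial relation, and conversely. So $f$ has
degree $n$ over $\cK(\zeta)$, with minimal equation
\[
f^n+e_1f^{n-1}+\dots+e_n=0,\qquad e_k\in\cK(\zeta),\quad e_n\neq0.
\]
This remains the minimal equation on any smaller chart. By its
uniqueness, the functions $(y^1)^{2n}e_n(x,y^2/y^1)$ agree on
overlaps. Thus $I=e_n/f^n$ is a globally-defined meromorphic
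function of the direction.

The operator $D$ of (\ref{D}) preserves $\cK(\zeta)$, and
$Df=-Bf$. Applying $D+nB$ to the minimal equation gives
\[
\sum_{k=1}^n(De_k+kBe_k)f^{n-k}=0.
\]
By minimality every coefficient vanishes. In particular
$De_n=-nBe_n$, so $I$ is a first integral. By Lemma~\ref{kozlov}
it is a non-zero constant. So $f^n$ is rational in $\zeta$ for a
dense set of points $x$. At these points $\rho^+_x$ has scalar
monodromy, and Theorem~\ref{main} applies.
\end{proof}

\section{Examples}

We first construct an affine spray on the torus which is the
geodesic spray of a Finsler function of the kind considered in
Theorem~\ref{main}, but of no Riemannian metric.

Take $M=\R^2/(2\pi\mathbb{Z})^2$ and $\eps=dx^1\wedge dx^2$. Any
cubic polynomial $A(x,\zeta)$ with periodic coefficients
determines, through (\ref{D}), a unique affine spray for which
$\eps$ is parallel; and then
$B=-\frac23\,\partial A/\partial\zeta$. Let $w(t)$ be the
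solution, near $t=0$, of
\[
w'''=-6w^{-5/2},\qquad w(0)=1,\quad w'(0)=0,\quad w''(0)=8,
\]
and put
\[
c(t)=\tfrac34w^{-7/4},\qquad
P(t,\zeta)=w\zeta^4+\tfrac12w'\zeta^2+w^{-3/4}\zeta+\tfrac18w''.
\]
Comparison of coefficients shows that
\[
\frac{\partial P}{\partial t}
+(\zeta^3+c)\frac{\partial P}{\partial\zeta}-4\zeta^2P=0.
\]
Since $P(0,\zeta)=\zeta^4+\zeta+1$, the quartic $P$ is positive
definite for small $|t|$. Let $\tau(x^1)=\delta\sin x^1$ with
$\delta>0$ small, and take
\[
A=\tau'\,\big(\zeta^3+c(\tau)\big),\qquad f=P(\tau,\zeta)^{1/2}.
\]
Then $Df+Bf=0$. By Proposition~\ref{integral} there is a
real-analytic reversible Douglas metric with Hessian density
$P^{-3/4}$, and this has scalar monodromy.

Suppose that the spray had the paths of a Riemannian metric. It
would then have a positive-definite quadratic first integral. By
averaging over $x^2$ we could take this to be
$p_2\zeta^2+p_1\zeta+p_0$, with coefficients depending on $x^1$
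alone. The equation for a first integral becomes
\[
p_2'\zeta^2+p_1'\zeta+p_0'
+\tau'\big(-p_1\zeta^3-2p_0\zeta^2+2cp_2\zeta+cp_1\big)=0.
\]
On an interval where $\tau'\neq0$ the coefficient of $\zeta^3$
gives $p_1=0$, and the coefficient of $\zeta$ then gives $p_2=0$.
This contradicts definiteness.

On the round sphere in $\R^3$ the vector $x\times y$ is constant
along geodesics. Let $Q_1$ and $Q_2$ be positive-definite
quadratic forms on $\R^3$ which are not proportional. Then
\[
\sigma=\big(Q_1(x\times y)\,Q_2(x\times y)\big)^{1/2}
\]
is a first integral with scalar monodromy which is not quadratic.
It gives a real-analytic Douglas metric which is not of the form
(\ref{randers}). So Theorem~\ref{main} fails for both orientable
surfaces with $\chi\geq0$.

Finally, Lang \cite{Lang} constructs on every closed surface a
smooth reversible Finsler function which is not Riemannian but has
the geodesics of a Riemannian metric. Some condition on the norms
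is therefore needed, whatever the genus. The remaining question is
whether fibre-analyticity alone is enough. The difficulty is that
a curve in $\cM$ may return to the collar $U$ carrying a different
branch of $\sigma$, whose singularities there we cannot control.

\end{document}
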